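\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\step}[1]{\medskip\par\noindent\textit{#1.} }

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Best Possible Expansions for Regular Sequences]{Best Possible Asymptotic
Expansions for Summatory Functions of Regular Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The summatory function of a $q$-regular sequence is known to have an expansion
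with periodic fluctuations, up to an error governed by the joint spectral radius
of a linear representation. We determine the best possible expansion for every
regular sequence. Each eigenvalue of the sum of the matrices is compared with a
joint spectral radius of its own. This comparison is necessary and sufficient for
the continuity of its fluctuations and gives their exact H\"older exponent. Up to
a constant factor, no expansion with continuous periodic coefficients has a smaller
remainder than the resulting one.

For automatic sequences, this remainder either vanishes eventually or has the exact
order of an integer power of $\log N$; for regular sequences, every non-negative
real power occurs. For real arguments and measurable fluctuations, we find the
optimal error exponent in every $L^p$ and almost everywhere. The applications are
expansions for iterated sums whose error exponent does not grow with the number of
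summations, and the sharp error terms for Pascal's rhombus and esthetic numbers.
\end{abstract}

\maketitle

\part{Introduction}

\section{Synopsis: The Question and Its Answer}

Let $x$ be a $q$-regular sequence whose linear representation has the matrices
$A_0,\dots,A_{q-1}$. Write $X(N)=\sum_{0\le n<N}x(n)$ and $C=A_0+\dots+A_{q-1}$, and
let $m(\lambda)$ be the size of the largest Jordan block of $C$ for the
eigenvalue~$\lambda$. Suppose that all products of $L$ of the matrices are $O(R^L)$.
Heuberger and Krenn~\cite[Theorem~A]{HK}, following Dumas~\cite{D13,D14}, proved that
\begin{multline}\label{eq:HK}
X(N)=\sum_{\substack{\lambda\in\sigma(C)\\|\lambda|>R}}N^{\log_q\lambda}
\sum_{0\le k<m(\lambda)}\frac{(\log N)^k}{k!}\,\Phi_{\lambda k}(\log_qN)\\
+O\bigl(N^{\log_qR}(\log N)^{\max\{m(\lambda)\colon|\lambda|=R\}}\bigr).
\end{multline}
The $\Phi_{\lambda k}$ are $1$-periodic and H\"older continuous with every exponent
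below $\log_q(|\lambda|/R)$, and their Fourier coefficients are residues of a
Dirichlet series.

This is an upper bound. It does not say which of the remaining eigenvalues also give
continuous fluctuations, or how small the error can be made. We answer both questions
for all regular sequences.

The threshold $R$ has to be replaced by one number $\rho_\lambda$ for each
eigenvalue, the growth rate of the part of $x$ that belongs to $\lambda$. The
fluctuations of $\lambda\ne0$ are all continuous if and only if
$|\lambda|>\rho_\lambda$. The best possible error has the exponent $\log_q\rho_*$,
where
\[
\rho_*=\max\bigl(\{0\}\cup\{\rho_\lambda\colon\rho_\lambda\ge|\lambda|\}\bigr).
\]
More precisely, we give an explicit expansion whose remainder no other expansion
improves by more than a constant factor.

\section{A Guide for the Reader}

The main results are Theorems~\ref{thm:fluct} and~\ref{thm:error} in
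Section~\ref{sec:main}; that section suffices for most applications.
Section~\ref{sec:further} treats the exact power of the logarithm, iterated sums and
real arguments. Section~\ref{sec:overview} outlines the proofs and discusses earlier
work. Part~\ref{part:examples} contains examples. The proofs in
Part~\ref{part:proofs} do not use~\eqref{eq:HK}.

\section{Main Results and First Examples}\label{sec:main}

\subsection{Regular Sequences and Growth Rates}

Fix an integer $q\ge2$. A sequence $x\colon\Z_{\ge0}\to\C$ is \emph{$q$-regular}
\cite{AS} if there are a row vector $u$, a sequence $v$ of column vectors in $\C^d$
and matrices $A_0,\dots,A_{q-1}$ with
\[
x(n)=u\,v(n),\qquad v(qn+r)=A_rv(n)\qquad(n\ge0,\ 0\le r<q).
\]
For a sequence $y$ on $\Z_{>0}$ we set
\[
\|y\|_L=\max_{q^L\le n<q^{L+1}}|y(n)|,\qquad
\|y\|_{L,c}=\max_{0\le j\le c}\|y\|_{L+j},\qquad
\rho(y)=\limsup_{L\to\infty}\|y\|_L^{1/L}.
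\]
If $y$ is regular, then $\rho(y)$ is the joint spectral radius of a reduced
representation of~$y$ (Lemma~\ref{lem:growth}). The notations $\ll$ and $\asymp$
refer to large $L$.

\subsection{The Components of an Eigenvalue}

For $\lambda\in\sigma(C)$, let $P_\lambda$ be the spectral projection of $C$. For
$\lambda\ne0$, let
\[
D_\lambda=\pi_\lambda(C)P_\lambda,\qquad
\pi_\lambda(z)=\frac1{\log q}\sum_{1\le i<m(\lambda)}
\frac{(-1)^{i-1}}{i}\Bigl(\frac z\lambda-1\Bigr)^i.
\]
Then $D_\lambda^{m(\lambda)}=0$ and
$CP_\lambda=\lambda\exp((\log q)D_\lambda)P_\lambda$. We define the regular sequences
\[
x_\lambda(n)=uP_\lambda v(n),\qquad
x_{\lambda k}(n)=uP_\lambda D_\lambda^kv(n)\quad(\lambda\ne0,\ k\ge0).
\]
Their summatory functions are denoted by $X_\lambda$ and $X_{\lambda k}$, and their
growth rates by $\rho_\lambda$ and $\rho_{\lambda k}$. We take $X_0=0$ if
$0\notin\sigma(C)$. An eigenvalue is called \emph{tame} if $\rho_\lambda<|\lambda|$
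and \emph{wild} otherwise. Finally, for $\lambda\ne0$ we put
\begin{equation}\label{eq:Phi}
\Phi_{\lambda k}(\log_qN)=N^{-\log_q\lambda}\sum_{i\ge0}
\frac{(-\log N)^i}{i!}X_{\lambda,k+i}(N)\qquad(N\ge1).
\end{equation}
This sum is finite.

\subsection{Main Results}

\begin{theorem}[Fluctuations]\label{thm:fluct}
Formula~\eqref{eq:Phi} defines $1$-periodic functions on the dense set
$\Z+\log_q\Z_{>0}$, and for all $N\ge1$,
\begin{equation}\label{eq:exact}
X(N)=X_0(N)+\sum_{0\ne\lambda\in\sigma(C)}N^{\log_q\lambda}
\sum_{0\le k<m(\lambda)}\frac{(\log N)^k}{k!}\,\Phi_{\lambda k}(\log_qN).
\end{equation}
Let $\lambda\ne0$ and $0\le k<m(\lambda)$.
\begin{enumerate}
\item The functions $\Phi_{\lambda i}$ with $i\ge k$ all extend continuously to $\R$
if and only if $\rho_{\lambda k}<|\lambda|$.
\item In that case, the supremum of their common H\"older exponents in $(0,1]$ is
$\min\{1,\log_q(|\lambda|/\rho_{\lambda k})\}$, read as $1$ if $\rho_{\lambda k}=0$.
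If $x_{\lambda,k+1}=0$, then $\Phi_{\lambda k}$ is H\"older continuous with exponent
$\alpha\in(0,1]$ if and only if $x_{\lambda k}(n)=O(n^{\log_q|\lambda|-\alpha})$.
\item If $\rho_{\lambda k}<|\lambda|$, then the Fourier series of $\Phi_{\lambda k}$
converges uniformly. Its $\ell$th coefficient is the residue at
$s=\log_q\lambda+2\pi\ii\ell/\log q$ of the meromorphic continuation of
\[
\frac1s\Bigl(x_{\lambda k}(0)+\sum_{n\ge1}x_{\lambda k}(n)n^{-s}\Bigr).
\]
\end{enumerate}
\end{theorem}

For $\lambda\ne0$, let $\kappa(\lambda)$ be the least $k\ge0$ with
$\rho_{\lambda k}<|\lambda|$. Thus $\kappa(\lambda)\le m(\lambda)$, and
$\kappa(\lambda)=0$ exactly for tame $\lambda$. We keep the continuous terms
of~\eqref{eq:exact} and set
\[
G(N)=\sum_{0\ne\lambda\in\sigma(C)}N^{\log_q\lambda}
\sum_{\kappa(\lambda)\le k<m(\lambda)}\frac{(\log N)^k}{k!}\,
\Phi_{\lambda k}(\log_qN),\qquad E=X-G.
\]
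We compare $G$ with a much larger class. An \emph{expansion} is any finite sum of
terms $N^\gamma(\log N)^b\Psi(\log_qN)$, where $\gamma\in\C$, $b\in\R$, and $\Psi$ is
continuous and periodic. The periods are arbitrary and may differ from term to term.

\begin{theorem}[Best Possible Error Term]\label{thm:error}
Let $x$ be any $q$-regular sequence.
\begin{enumerate}
\item For every expansion $H$ there is a $c$ such that
\[
\|E\|_L\ll\|X-H\|_{L,c}.
\]
In particular, every bound $O(N^\theta(\log N)^b)$ or $o(N^\theta(\log N)^b)$ that
holds for $X-H$ also holds for $E$.
\item If $\rho_*=0$, then $X(N)=G(N)$ for all large $N$.
\item Let $\rho_*>0$, and let $\kappa_*$ be the largest $\kappa(\lambda)$ with
$|\lambda|=\rho_*$, or $0$ if there is no such eigenvalue. Choose $a\ge0$ with
$\|x_\lambda\|_L\ll\rho_*^LL^a$ for all wild $\lambda$; the value $a=d-1$ is always
admissible. Then, for a suitable $c$,
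\[
\rho_*^L\,L^{\max\{\kappa_*-1,0\}}\ll\|E\|_{L,c}\ll\rho_*^L\,L^{a+\kappa_*}.
\]
\end{enumerate}
\end{theorem}

These theorems are proved in Sections~\ref{sec:proof-fluct}
and~\ref{sec:proof-error}. We add three comments.
\begin{itemize}
\item We have $\rho_\lambda\le R$. Hence all eigenvalues with $|\lambda|>R$ are tame
and $\rho_*\le R$. If $\rho_*=R$, we may take $a=0$. So \eqref{eq:HK} is contained in
Theorem~\ref{thm:error}.
\item Conversely, some expansion equals $X(N)$ for all large $N$ only if $\rho_*=0$.
\item By~\eqref{eq:Phi} and~\eqref{eq:Fphi} below, the $\Phi_{\lambda i}$ with
$i\ge k$ all vanish if and only if $X_{\lambda k}=0$. This is a question of linear
algebra. In contrast, deciding whether $\rho_\lambda<|\lambda|$ is a problem about
joint spectral radii, and we claim no general algorithm for it.
\end{itemize}

\begin{example}
Let $s(n)$ be the binary sum of digits and $x(n)=2n+1+s(n)$. Every representation
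has $R\ge2$, so the eigenvalue $2$ is lost in~\eqref{eq:HK}. Here $x_4(n)=2n+1$ and
$x_2=s$, so $\rho_4=2$ and $\rho_2=1$. Both eigenvalues are tame, and $E=0$. The
Dirichlet series of $x_4$ has a pole at~$1$. This shows why
Theorem~\ref{thm:fluct}(3) uses the series of the component instead of that of $x$.
\end{example}

\begin{example}
Let $\alpha,\beta>0$ with $\lambda=\alpha+\beta\ne1$. Let $X(0)=0$, $X(1)=1$ and
$X(N)=\alpha X(\floor{N/2})+\beta X(\lceil N/2\rceil)$ for $N\ge2$. Then
$X(2N)=\lambda X(N)$, so $X=X_\lambda$. The differences satisfy $x(1)=\lambda-1$,
$x(2n)=\beta x(n)$ and $x(2n+1)=\alpha x(n)$ for $n\ge1$. Hence the fluctuation is
H\"older continuous with exponent $\log_2(\lambda/\max\{\alpha,\beta\})$, and with no
larger exponent in $(0,1]$. The introduction of~\cite{HJT} conjectures this
optimality for the cases with $\min\{\alpha,\beta\}=1$ plotted there.
\end{example}

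\section{Further Results}\label{sec:further}

\subsection{The Power of the Logarithm}

A regular sequence with finitely many values is \emph{automatic}. For these sequences
we close the logarithmic gap in Theorem~\ref{thm:error}(3).

\begin{theorem}\label{thm:automatic}
Let $x$ be automatic. Then $\rho_*\in\{0,1\}$. For a wild $\lambda$ with
$|\lambda|=1$, put $b_\lambda=\kappa(\lambda)-1$ if
$\Phi_{\lambda,\kappa(\lambda)-1}$ is bounded, and $b_\lambda=\kappa(\lambda)$
otherwise. Let $b$ be the largest $b_\lambda$, or $0$ if there is none. If
$\rho_*=1$, then $\|E\|_{L,c}\asymp L^b$ for a suitable $c$.
\end{theorem}

The proof in Section~\ref{sec:proof-automatic} expresses the boundedness as a
condition on the closed walks of a finite graph. For general regular sequences, there
is no such restriction on the exponent.

\begin{proposition}\label{prop:real}
For every real $b\ge0$, there is a $2$-regular sequence with $\|E\|_L\asymp L^b$.
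\end{proposition}

\subsection{Iterated Sums}

Let $\Sigma^kx$ be the $k$-fold summatory function of $x$; it is again regular
\cite{AS}. Heuberger, Krenn and Lechner~\cite{HKLe} study it by means
of~\eqref{eq:HK}. For $k\ge2$, their representation forces $R\ge q^{k-2}\varrho$,
where $\varrho$ is the spectral radius of $C$. So if $\varrho>0$, their error
exponent grows linearly in $k$. The best possible exponent does not grow at all.

\begin{corollary}\label{cor:iterated}
Let $x$ be regular, $k\ge1$ and $R>\rho(x)$. Then there is an expansion $G_k$ with
$1$-periodic H\"older continuous fluctuations such that
\[
\Sigma^kx(N)=G_k(N)+O(N^{\log_qR}).
\]
\end{corollary}

For example, all iterated sums of an automatic sequence have expansions with error
$O(N^\varepsilon)$. The proof is in Section~\ref{sec:proof-iterated}.

\subsection{Real Arguments and Measurable Fluctuations}

By Theorem~\ref{thm:error}, wild eigenvalues cannot be used in uniform estimates.
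They may still describe the sum at most places. Consider
\[
Y(t)=\sum_{0\le n\le t}x(n)\qquad(t\ge1).
\]
Let $W$ be the space of sequences on $\Z_{>0}$ spanned by all $n\mapsto x(q^jn+i)$
with $0<i<q^j$; note that $i=0$ is excluded. It has finite dimension and is invariant
under the substitutions $n\mapsto qn+r$. Let $M_0,\dots,M_{q-1}$ be the matrices of
these substitutions, and let $\Pi_L$ be a product of $L$ of them, chosen
independently and uniformly. We set
\[
R_p=\lim_{L\to\infty}\bigl(\mathbb E\|\Pi_L\|^p\bigr)^{1/(pL)}\quad(0<p<\infty),
\qquad
R_0=\lim_{L\to\infty}\exp\Bigl(\frac1L\mathbb E\log\|\Pi_L\|\Bigr),
\]
and let $R_\infty$ be the joint spectral radius of the $M_r$. If $W=\{0\}$, all
$R_p$ are $0$. Thus $R_p$ is the $p$-radius, $\log R_0$ is the Lyapunov exponent, and
$R_0\le R_p\le R_\infty\le\rho(x)$.

\begin{theorem}\label{thm:Lp}
Let $x$ be regular and $0\le p\le\infty$.
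\begin{enumerate}
\item There are measurable $1$-periodic functions $\Psi_{\lambda k}$ with
\[
Y(t)=\sum_{\substack{\lambda\in\sigma(C)\\|\lambda|>R_p}}t^{\log_q\lambda}
\sum_{0\le k<m(\lambda)}\frac{(\log t)^k}{k!}\Psi_{\lambda k}(\log_qt)+e(t)
\]
and the following properties. If $p>0$, then $\Psi_{\lambda k}\in L^p[0,1]$ and
$\limsup_L\|e(q^L\,\cdot\,)\|_{L^p[1,q)}^{1/L}\le R_p$. If $p=0$, then
$\limsup_L|e(q^Lt)|^{1/L}\le R_0$ for almost all $t$.
\item Let $H$ be any finite sum of terms $t^\gamma(\log t)^k\Psi(\log_qt)$ with
$\gamma\in\C$, $k\in\Z_{\ge0}$ and measurable $1$-periodic $\Psi$. If $0<R<R_p$, then
$R^{-L}(Y-H)(q^L\,\cdot\,)$ does not tend to $0$ in $L^p[1,q)$. For $p=0$, this refers
to convergence in measure.
\item If $p\ge1$, then the $\ell$th Fourier coefficient of $\Psi_{\lambda k}$ is the
coefficient of $(s-s_0)^{-k-1}$ in the Laurent series of
$\frac1s\bigl(x(0)+\sum_{n\ge1}x(n)n^{-s}\bigr)$ at
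$s_0=\log_q\lambda+2\pi\ii\ell/\log q$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section~\ref{sec:proof-Lp}.

\section{Overview of the Proofs and of Earlier Work}\label{sec:overview}

\subsection{Outline of the Proofs}

The $X_\lambda$ are the components of $X$ in the generalised eigenspaces of the
operator $y(N)\mapsto y(qN)$. Each of them extends to the $q$-adic rationals, and the
increments of the extension are essentially the numbers $\lambda^{-L}x_\lambda(n)$.
This gives Theorem~\ref{thm:fluct}.

The main step towards Theorem~\ref{thm:error} is Lemma~\ref{lem:osc}. It says that
$E$ oscillates by a fixed proportion of its size on intervals of arbitrarily small
relative length. An expansion is almost constant on such intervals, so it cannot
cancel~$E$. For Theorem~\ref{thm:Lp}, we solve a perturbed linear recurrence in
$L^p$; the converse recovers $W$ from the jumps of the error.

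\subsection{Relation to Earlier Work}

The closest results are those of Dumas~\cite{D13,D14} and of Heuberger and
Krenn~\cite{HK}, and the decomposition along the generalised eigenspaces of $C$ is
taken from there. Heuberger, Krenn and Lipnik~\cite{HKLi} and Heuberger, Krenn and
Lechner~\cite{HKLe} use~\eqref{eq:HK} with the smallest admissible $R$ where it
exists; the former also obtain exact formul\ae{} for two particular sequences. For a
tame eigenvalue, the existence of the fluctuations can also be derived by applying
\cite{HK} to a reduced representation of $x_\lambda$. Our contribution is that this
criterion is necessary and leads to the optimal remainder, together with the results
of Section~\ref{sec:further}.

Several ingredients have known counterparts. For refinement equations, restricted
joint spectral radii and $p$-radii characterise continuous and $L^p$ solutions and
their smoothness; see Daubechies and Lagarias~\cite{DL}, Wang~\cite{W}, and Jia, Lau
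and Zhou~\cite{JLZ}. Theorem~\ref{thm:fluct}(1) and~(2) follow this pattern. Hwang,
Janson and Tsai~\cite{HJT} give a necessary and sufficient condition for a continuous
leading fluctuation in divide-and-conquer recurrences, using an extension to real
arguments. Lemma~\ref{lem:growth} is essentially due to Coons~\cite{C}. Mellin
transforms are used for the Fourier coefficients in~\cite{D14,HJT}.

Adamczewski~\cite{A} determined the order of the discrepancy of fixed points of
primitive substitutions. For eigenvalues of modulus one he found an alternative
between two consecutive powers of $\log N$, and Theorem~\ref{thm:automatic} is an
analogue of this. Lyapunov exponents appear in the study of measures attached to
non-negative regular sequences by Coons, Evans, Gohlke and Ma\~nibo~\cite{CEGM}.
Proposition~\ref{prop:real} rests on a theorem of Colbrook and Stepaniants~\cite{CS},
which extends work of Varney and Morris~\cite{VM}.

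\part{Examples}\label{part:examples}

\section{Odd Entries in Pascal's Rhombus}

Let $x(n)$ be the number of odd entries in row $n$ of Pascal's rhombus. By
\cite[Section~10]{HK}, there are sequences $y$ and $z$ such that
\[
v(n)=\bigl(x(n),x(n+1),y(n+1),z(n),z(n+1)\bigr)^\top
\]
gives a $2$-linear representation with $v(0)=(0,1,1,0,2)^\top$ and
\[
A_0=\begin{pmatrix}1&0&0&1&0\\0&0&1&0&0\\0&1&0&1&0\\2&0&0&0&0\\0&0&2&0&0\end{pmatrix},
\qquad
A_1=\begin{pmatrix}0&0&1&0&0\\0&1&0&0&1\\1&0&0&0&1\\0&0&2&0&0\\0&2&0&0&0\end{pmatrix}.
\]
The error term obtained there is $O(N\log N)$.

\begin{corollary}
Let $\lambda_\pm=(3\pm\sqrt{17})/2$ and $\gamma=\log_2\lambda_+$. Then
\[
X(N)=N^\gamma\Phi(\log_2N)+O(N),
\]
and no expansion has error $o(N)$. The $1$-periodic function $\Phi$ is H\"older
continuous with exponent $\gamma-1$, and with no larger exponent.
\end{corollary}

\begin{proof}
All row sums of $A_0$ and $A_1$ are at most $2$, so $v(n)=O(n)$. We have
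$u=(1,0,0,0,0)=\frac12u'+\frac16u_2+\frac16u_{-1}$ with
\[
u'=(1,1,0,0,0),\qquad u_2=(2,-2,0,1,-1),\qquad u_{-1}=(1,-1,0,-1,1).
\]
One checks that $u'(C^2-3C-2I)=0$, $u_2C=2u_2$ and $u_{-1}C=-u_{-1}$. So only the
simple eigenvalues $\lambda_\pm$, $2$ and $-1$ contribute. The sum for the
eigenvalue~$2$ telescopes:
\[
X_2(N)=-\tfrac16\bigl(2x(N)+z(N)\bigr)=O(N).
\]
Lemma~\ref{lem:recursion} shows that $X_{-1}$ and $X_{\lambda_-}$ are $O(N)$ as well.

The simple dominant eigenvalue $2$ of $A_0$ has the right eigenvector
$\xi=(3,1,2,3,2)^\top$ and the left eigenvector $(2,0,0,1,0)$. Hence
$2^{-L}v(2^L)\to\frac49\xi$. As $u_2\xi=5$, we get $\rho_2=2$. So $2$ is wild and
$\rho_*=2$. The vector $uP_{\lambda_+}$ is a positive multiple of
$u'(C-\lambda_-I)$, which has positive entries. Thus
$\|x_{\lambda_+}\|_L\asymp2^L$. Theorems~\ref{thm:fluct} and~\ref{thm:error} now give
all assertions.
\end{proof}

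\section{Counting Esthetic Numbers}

An integer is \emph{$q$-esthetic} if neighbouring $q$-ary digits always differ by
exactly one. Let $X(N)$ count these numbers below $N$. The error term in
\cite[Section~9]{HK} is $O(\log N)$ for $q\equiv2\pmod3$ and $O(1)$ otherwise.

\begin{corollary}
The best possible error for $X$ vanishes eventually if $q=3$. It has order $\log N$
if $q\equiv2\pmod6$ and $q\ge8$. It has order $1$ in all other cases.
\end{corollary}

\begin{proof}
For $n\ge1$, let $v(n)\in\C^q$ be the unit vector of the last digit of $n$ if $n$ is
esthetic, and $0$ otherwise. Put $U(N)=\sum_{1\le n<N}v(n)$. Then
\[
U(qN)=MU(N)+(0,1,\dots,1)^\top,
\]
where $M$ is the adjacency matrix of the path on $\{0,\dots,q-1\}$. Its eigenvalues
are $\lambda_k=2\cos\frac{k\pi}{q+1}$ for $1\le k\le q$, with the orthogonal left
eigenvectors $w_k=(\sin\frac{(i+1)k\pi}{q+1})_{0\le i<q}$. We have
$(1,\dots,1)=\sum_kc_kw_k$ with $c_k\ne0$ exactly for odd $k$; see
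\cite[Section~9]{HK}.

By the uniqueness of the components (Section~\ref{sec:proof-fluct}), $X_{\lambda_k}$
differs from $c_kw_kU$ by a constant, and the only other component is a constant.
Infinitely many esthetic numbers end in $0$, so $\rho_{\lambda_k}=1$ for odd $k$.
Hence $\rho_*=1$ if there is an odd $k$ with $\frac{q+1}3\le k\le\frac{2(q+1)}3$, and
$\rho_*=0$ otherwise. Such a $k$ exists unless $q=3$.

An odd $k$ has $|\lambda_k|=1$ only if $k=(q+1)/3$, which requires
$q\equiv2\pmod6$. By Theorem~\ref{thm:automatic}, only this case remains. For $q=2$,
we have $X(N)=\log_2N+O(1)$. Let $q\ge8$ and $Z=wU$, where
$w=(1,1,0,-1,-1,0,\dots,1,1)$ is a multiple of $w_k$. Then
\[
Z(qn+r)=Z(n)+1+\sum_{0\le i<r}wv(qn+i).
\]
Thus $\kappa(1)=1$, and $\Phi_{1,0}$ is bounded if and only if $Z(N)-\log_qN$ is.
Along the numbers with digits $1212\ldots$, the last sum is alternately $1$ and~$0$.
So $Z(N)-\log_qN$ is unbounded, and $b=1$ in Theorem~\ref{thm:automatic}.
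\end{proof}

\section{A Wild Eigenvalue Seen Almost Everywhere}

Let $x(n)=(-3)^{s(n)}$, so that $A_0=1$, $A_1=-3$ and $C=-2$. The eigenvalue $-2$ is
wild, and no expansion improves on $X(N)=O(N^{\log_23})$. However,
$R_p=((1+3^p)/2)^{1/p}<2$ for $0<p<1$, and $R_0=\sqrt3$. By Theorem~\ref{thm:Lp},
\[
Y(T)=T^{\log_2(-2)}\Psi(\log_2T)+O\bigl(T^{\frac12\log_23+\varepsilon}\bigr)
\]
along $T=2^Lt$ for almost every $t$, and this exponent is optimal.

The main term is really present. Iterating $X(2N+r)=-2X(N)+rx(N)$ shows that it
equals $X(N)+x(N)g(\tau)$ for almost all $T=N+\tau$ with $0\le\tau<1$, where $g$ does
not depend on $N$. This cannot vanish for both $N=1$ and $N=2$, because
$X(1)/x(1)\ne X(2)/x(2)$.

\part{Proofs}\label{part:proofs}

\section{Notation and Three Lemmas}

From now on, sequences are considered on $\Z_{>0}$. We write $[\,\cdot\,]$ for
Iverson's bracket, $(Sy)(n)=y(qn)$ and $(\Delta y)(n)=y(n+1)-y(n)$. Since
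$\Delta Sy(n)=\sum_{0\le r<q}\Delta y(qn+r)$, every polynomial $\pi$ satisfies
\begin{equation}\label{eq:local}
\|\pi(S)y\|_L\ll\|y\|_{L,\deg\pi},\qquad
\|\Delta\pi(S)y\|_L\ll\|\Delta y\|_{L,\deg\pi}.
\end{equation}

Consider a space of sequences of finite dimension $d'$ that is invariant under all
substitutions $n\mapsto qn+r$. Let $w$ be the column vector formed by a basis, so that
$w(qn+r)=M_rw(n)$ for certain matrices $M_r$. For $a=\sum_{j<L}a_jq^j$ with digits
$a_j$, put $M(a,L)=M_{a_0}\cdots M_{a_{L-1}}$. The components of $w$ are linearly
independent, so some values $w(n_1),\dots,w(n_{d'})$ form a basis of $\C^{d'}$.
Therefore
\begin{equation}\label{eq:products}
w(q^Ln+a)=M(a,L)w(n),\qquad \|M(a,L)\|\ll\sum_{i}\|w(q^Ln_i+a)\|.
\end{equation}

\begin{lemma}\label{lem:growth}
Let $y$ be regular, and let $d'$ and $M_r$ belong to the space spanned by all
$n\mapsto y(q^jn+i)$ with $0\le i<q^j$. Then $\rho=\rho(y)$ is the joint spectral
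radius of the $M_r$. If $\rho=0$, then $y$ vanishes eventually. Otherwise,
\[
\rho^L\ll\|y\|_{L,c}\ll\rho^LL^{d'-1}
\]
for some $c$. In particular, $\|y\|_L=o(R^L)$ implies $\rho(y)<R$.
\end{lemma}

\begin{proof}
Let $\mu_L=\max_a\|M(a,L)\|$. By~\eqref{eq:products}, we have
$\|y\|_L\ll\mu_L\ll\|y\|_{L,c}$ for some $c$. It remains to use three standard facts
about the joint spectral radius $\rho$; see \cite{J} and \cite[Sections~1--3]{VM}. We
always have $\mu_L\ge\rho^L$. If $\rho>0$, then $\mu_L\ll\rho^LL^{d'-1}$. If
$\rho=0$, then $\mu_L=0$ for $L\ge d'$.
\end{proof}

\begin{lemma}\label{lem:recursion}
Let $R>0$, $|\mu|\le R$, $a\ge0$ and $k\ge0$. If
$\|\Delta Z\|_L+\|(S-\mu)^kZ\|_L\ll R^LL^a$, then
$\|Z\|_L\ll R^LL^{a+k[|\mu|=R]}$.
\end{lemma}

\begin{proof}
For $0\le r<q$, we have
\begin{equation}\label{eq:digit}
Z(qn+r)=\mu Z(n)+\bigl((S-\mu)Z\bigr)(n)+\sum_{0\le i<r}\Delta Z(qn+i).
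\end{equation}
For $k=1$, this gives $\|Z\|_{L+1}\le|\mu|\,\|Z\|_L+O(R^LL^a)$, and the claim follows
by iteration. For $k>1$, first apply the induction hypothesis to $(S-\mu)Z$, which is
allowed by~\eqref{eq:local}.
\end{proof}

\begin{lemma}\label{lem:mellin}
Let $z$ be a sequence on $\Z_{\ge0}$ of polynomial growth, and let $R>0$. Suppose that
\[
\sum_{0\le n\le t}z(n)=\sum_{\lambda,k}t^{\log_q\lambda}\frac{(\log t)^k}{k!}
\Psi_{\lambda k}(\log_qt)+e(t)\qquad(t\ge1).
\]
Here the sum is finite, all $|\lambda|>R$, the $\Psi_{\lambda k}$ are $1$-periodic
and integrable over a period, and $\int_1^q|e(q^Lt)|\dd t\ll R^L$. Then
$\frac1s(z(0)+\sum_{n\ge1}z(n)n^{-s})$ continues meromorphically to $\Re s>\log_qR$.
Its principal part at $s_0=\log_q\lambda+2\pi\ii\ell/\log q$ is
$\sum_k\widehat\Psi_{\lambda k}(\ell)(s-s_0)^{-k-1}$.
\end{lemma}

\begin{proof}
For large $\Re s$, the function equals
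$\int_1^\infty t^{-s-1}\sum_{n\le t}z(n)\dd t$. The contribution of $e$ is analytic
for $\Re s>\log_qR$. For $\gamma=\log_q\lambda$ and a $1$-periodic $\Psi$,
\[
J(s)=\int_1^\infty t^{\gamma-s-1}\Psi(\log_qt)\dd t
=\frac{\log q}{1-q^{\gamma-s}}\int_0^1q^{(\gamma-s)\tau}\Psi(\tau)\dd\tau.
\]
This has at most simple poles, at the points $\gamma+2\pi\ii\ell/\log q$, with residues
$\widehat\Psi(\ell)$. A factor $(\log t)^k/k!$ turns $J$ into $(-1)^kJ^{(k)}/k!$.
\end{proof}

\section{Fluctuations: Proof of Theorem~\ref{thm:fluct}}\label{sec:proof-fluct}

\begin{proof}
We proceed in five steps.

\step{Components}
Let $V(N)=\sum_{0\le n<N}v(n)$. Then $V(qN)=CV(N)$, so $S$ acts on $V$ as
multiplication by $C$. Write $P_\lambda=p_\lambda(C)$, where the polynomial
$p_\lambda$ has degree less than $d$, is $1$ modulo $(z-\lambda)^{m(\lambda)}$, and
is $0$ modulo $(z-\mu)^{m(\mu)}$ for the other eigenvalues $\mu$. We obtain
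\[
X_\lambda=p_\lambda(S)X,\qquad(S-\lambda)^{m(\lambda)}X_\lambda=0,\qquad
X_{\lambda,k+1}=\pi_\lambda(S)X_{\lambda k}.
\]
Thus $X=\sum_\lambda X_\lambda$ is the unique decomposition of $X$ into generalised
eigenvectors of $S$. In particular, the $X_\lambda$ and $X_{\lambda k}$ do not depend
on the representation. By~\eqref{eq:local}, we have
$\rho_{\lambda,k+1}\le\rho_{\lambda k}$.

\step{Extension to $q$-adic Rationals}
Fix $\lambda\ne0$, and write $\gamma=\log_q\lambda$, $D=D_\lambda$ and
$t^D=\exp((\log t)D)$. For $n\ge1$ and $j\ge0$, set
\[
V_\lambda(n/q^j)=\lambda^{-j}(q^{-j})^DP_\lambda V(n).
\]
This is well defined because $P_\lambda V(qn)=\lambda q^DP_\lambda V(n)$, and it
satisfies $V_\lambda(qt)=\lambda q^DV_\lambda(t)$. Put
\[
F_k(t)=uD^kV_\lambda(t),\qquad
\phi_k(t)=t^{-\gamma}uD^kt^{-D}V_\lambda(t).
\]
Then $F_k(N)=X_{\lambda k}(N)$ and $\phi_k(qt)=\phi_k(t)$. Expanding $t^{\pm D}$ gives
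\begin{equation}\label{eq:Fphi}
\phi_k(t)=t^{-\gamma}\sum_{i\ge0}\frac{(-\log t)^i}{i!}F_{k+i}(t),\qquad
F_k(t)=t^\gamma\sum_{i\ge0}\frac{(\log t)^i}{i!}\phi_{k+i}(t).
\end{equation}
Hence $\Phi_{\lambda k}(\log_qt)=\phi_k(t)$ agrees with~\eqref{eq:Phi}, and
\eqref{eq:exact} follows.

Let $\mathcal I$ be the set of $q$-adic rationals in $[1,q]$. By~\eqref{eq:Fphi}, the
$\Phi_{\lambda i}$ with $i\ge k$ have continuous extensions if and only if the $F_i$
with $i\ge k$ are uniformly continuous on $\mathcal I$. The same equivalence holds for
H\"older continuity with any exponent in $(0,1]$. For $q^L\le n<q^{L+1}$, let
$\nabla_i(n)=F_i((n+1)/q^L)-F_i(n/q^L)$. The definition of $V_\lambda$ gives
\begin{align}
\nabla_k(n)&=\lambda^{-L}\sum_{i\ge0}\frac{(-L\log q)^i}{i!}x_{\lambda,k+i}(n),
\label{eq:incr}\\
x_{\lambda k}(n)&=\lambda^L\sum_{i\ge0}\frac{(L\log q)^i}{i!}\nabla_{k+i}(n).
\label{eq:incr-inverse}
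\end{align}

\step{Sufficiency}
Let $0<\alpha\le1$ and $\rho_{\lambda k}<|\lambda|q^{-\alpha}$.
By~\eqref{eq:incr}, we have $\|\nabla_i\|_L\ll q^{-\alpha L}$ for $i\ge k$. For
$t\in\mathcal I$, let $t_L=\floor{q^Lt}/q^L$. The points $t_L$ and $t_{L+1}$ are
fewer than $q$ steps of length $q^{-L-1}$ apart. Summing a geometric series gives
$F_i(t)-F_i(t_L)=O(q^{-\alpha L})$. If $q^{-L-1}<|t-t'|\le q^{-L}$, then $t_L$ and
$t'_L$ are equal or adjacent. Hence $F_i(t)-F_i(t')=O(|t-t'|^\alpha)$.

\step{Necessity}
Suppose that the $F_i$ with $i\ge k$ are uniformly continuous on $\mathcal I$. By
downward induction on $k$, we may assume $\rho_{\lambda,k+1}<|\lambda|$. Then
$\|\nabla_i\|_L$ decays exponentially for $i>k$, and $\|\nabla_k\|_L\to0$. So
\eqref{eq:incr-inverse} gives $\|x_{\lambda k}\|_L=o(|\lambda|^L)$.
Lemma~\ref{lem:growth} yields $\rho_{\lambda k}<|\lambda|$, and (1) is proved.

If these $F_i$ are H\"older continuous with exponent $\alpha$, then
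\eqref{eq:incr-inverse} gives $\rho_{\lambda k}\le|\lambda|q^{-\alpha}$. If
$x_{\lambda,k+1}=0$, then \eqref{eq:incr} reduces to
$\nabla_k(n)=\lambda^{-L}x_{\lambda k}(n)$. Both arguments then apply without any
loss in the exponent. This proves~(2).

\step{Fourier Series}
Let $\rho_{\lambda k}<|\lambda|$. The Fourier series of a H\"older continuous function
converges uniformly by the Dini--Lipschitz test. Extend $F_k$ continuously to the
positive reals. For some $\alpha>0$,
\[
\sum_{0\le n\le t}x_{\lambda k}(n)=F_k(\floor t+1)=F_k(t)+O(t^{\Re\gamma-\alpha}).
\]
Now (3) follows from~\eqref{eq:Fphi} and Lemma~\ref{lem:mellin}.
\end{proof}

\section{The Error Term: Proof of Theorem~\ref{thm:error}}\label{sec:proof-error}

Let $G_\lambda$ be the part of $G$ that belongs to $\lambda$, with $G_0=0$, and put
$E_\lambda=X_\lambda-G_\lambda$. Then $E_\lambda=0$ for tame $\lambda$. For wild
$\lambda\ne0$ and $\kappa=\kappa(\lambda)$, we have
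\begin{equation}\label{eq:Elambda}
E_\lambda(N)=N^{\log_q\lambda}\sum_{0\le k<\kappa}\frac{(\log N)^k}{k!}
\Phi_{\lambda k}(\log_qN),\qquad(S-\lambda)^{\kappa}E_\lambda=0.
\end{equation}
Also $S^{m(0)}E_0=0$. It follows that $E_\lambda=p_\lambda(S)E$ for all $\lambda$.
Since the fluctuations in $G_\lambda$ are H\"older continuous,
\begin{equation}\label{eq:DeltaE}
\Delta E_\lambda=x_\lambda-\Delta G_\lambda,\qquad
\rho(\Delta G_\lambda)<|\lambda|\quad\text{for }\lambda\ne0.
\end{equation}

\subsection{Oscillation of the Remainder}

For $\delta>0$, we define
\[
\omega_\delta(y;L)=\max\bigl\{|y(n)-y(n')|\colon q^L\le n,n'\le q^{L+1},\
|n-n'|\le\delta q^L\bigr\}.
\]

\begin{lemma}\label{lem:osc}
There is a constant $K$, independent of $\delta$, such that for every $\delta>0$ and
all $L\ge L_0(\delta)$,
\[
\|E\|_L\le K\max_{0\le j\le d}\omega_\delta(E;L+j).
\]
\end{lemma}

\begin{proof}
We have $\omega_\delta(Sy;L)\le\omega_\delta(y;L+1)$ and $E_\lambda=p_\lambda(S)E$.
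So it suffices to prove $\|E_\lambda\|_L\le K_\lambda\,\omega_\delta(E_\lambda;L)$
for each wild $\lambda$ and large $L$, with $K_\lambda$ independent of $\delta$. For
$\lambda=0$, this holds with $K_0=1$, because $E_0$ vanishes at all multiples of
$q^{m(0)}$.

Let $\lambda\ne0$ and $\kappa=\kappa(\lambda)\ge1$. On $\mathcal I$, consider
$f(t)=t^{\log_q\lambda}\phi_{\kappa-1}(t)$. By Theorem~\ref{thm:fluct}(1), the
$\Phi_{\lambda k}$ with $k\ge\kappa$ extend continuously, but
$\Phi_{\lambda,\kappa-1}$ does not. Hence $f$ is not uniformly continuous. Set
\[
\Omega(\delta)=\sup\{|f(t)-f(t')|\colon t,t'\in\mathcal I,\ |t-t'|\le\delta\}
\in(0,\infty].
\]
There is a $K'$ with $|f(t)|\le K'\Omega(\delta)$ for all $t$ and $\delta$. For
bounded $f$, this holds because $\inf_\delta\Omega(\delta)>0$. For unbounded $f$, it
holds because $\Omega(\delta)=\infty$ for all $\delta$.

For each fixed $t\in\mathcal I$, \eqref{eq:Elambda} gives
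\begin{equation}\label{eq:ray}
\lim_{L\to\infty}\frac{E_\lambda(q^Lt)}{\beta_L}=f(t),\qquad\text{where }
\beta_L=\lambda^L\frac{(L\log q)^{\kappa-1}}{(\kappa-1)!}.
\end{equation}
Therefore $\liminf_L\omega_\delta(E_\lambda;L)/|\beta_L|\ge\Omega(\delta)$.

Choose a finite set $\Gamma\subset\mathcal I$ such that every point of $[1,q]$ is
within $\delta$ of $\Gamma$. For large $L$,
\[
\|E_\lambda\|_L\le\omega_\delta(E_\lambda;L)+\max_{t\in\Gamma}|E_\lambda(q^Lt)|.
\]
After division by $|\beta_L|$, the last term tends to $\max_\Gamma|f|$. This limit is
finite and at most $K'\Omega(\delta)$. So $K_\lambda=1+2K'$ works for all large $L$.
\end{proof}

\subsection{Proof of the Theorem}

\begin{proof}
We treat optimality first and then the size of $E$.

\step{Optimality}
Let $Q=G-H$, so that $X-H=E+Q$. Group the terms of $Q$ by the pair $(\Re\gamma,b)$.
Each group has the form $N^\theta(\log N)^b\Psi(\log_qN)$ with real $\theta$. Here
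$\Psi$ is a finite sum of products of continuous periodic functions, so it is almost
periodic in the sense of Bohr. If all these $\Psi$ vanish, then $X-H=E$ and there is
nothing to prove.

Otherwise, take the lexicographically largest $(\theta,b)$ with $\Psi\ne0$. Then
\[
Q(N)=N^\theta(\log N)^b\bigl(\Psi(\log_qN)+o(1)\bigr).
\]
A non-zero almost periodic function is bounded and uniformly continuous, and its
modulus exceeds a fixed positive number somewhere in every sufficiently long interval.
With $g_L=q^{\theta L}L^b$, this has two consequences.
\begin{itemize}
\item There are $c_1\in\Z_{\ge0}$ and $\eta>0$ with $\|Q\|_{L,c_1}\ge\eta g_L$ for
large $L$.
\item For every $\varepsilon>0$, there is a $\delta>0$ with
$\omega_\delta(Q;L+j)\le\varepsilon g_L$ for $0\le j\le c_1+d$ and large $L$.
\end{itemize}
Take $\varepsilon=\eta/(2K)$. This is possible because $K$ does not depend on
$\delta$. Put $r_L=\|X-H\|_{L,c_1+d+1}$. Lemma~\ref{lem:osc} gives
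\[
\|E\|_{L,c_1}\le K(2r_L+\varepsilon g_L)=2Kr_L+\tfrac12\eta g_L.
\]
On the other hand, $\eta g_L\le\|Q\|_{L,c_1}\le r_L+\|E\|_{L,c_1}$. Together these
yield $\|E\|_{L,c_1}\le(4K+1)r_L$, which proves~(1).

\step{Vanishing Remainder}
Let $\rho_*=0$. Then all non-zero eigenvalues are tame, so $E=X_0$. By
Lemma~\ref{lem:growth}, the sequence $x_0$ vanishes eventually, so $X_0$ is
eventually constant. The constant is $0$ because $S^{m(0)}X_0=0$. This proves~(2).

\step{Upper Bound}
Let $\rho_*>0$. Lemma~\ref{lem:growth} shows that $a=d-1$ is admissible. A wild
$\lambda$ has $|\lambda|\le\rho_*$, and \eqref{eq:DeltaE} gives
$\|\Delta E_\lambda\|_L\ll\rho_*^LL^a$. Lemma~\ref{lem:recursion} then yields
$\|E_\lambda\|_L\ll\rho_*^LL^a$ if $|\lambda|<\rho_*$, and
$\|E_\lambda\|_L\ll\rho_*^LL^{a+\kappa(\lambda)}$ if $|\lambda|=\rho_*$.

\step{Lower Bound}
By~\eqref{eq:local}, we have $\|E_\lambda\|_L\ll\|E\|_{L,d}$, so it suffices to bound
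one component from below. Choose a wild $\lambda$ with $\rho_\lambda=\rho_*$.
Lemma~\ref{lem:growth} and~\eqref{eq:DeltaE} give
\[
\rho_*^L\ll\|x_\lambda\|_{L,c}\le2\|E_\lambda\|_{L,c+1}+o(\rho_*^L).
\]
If $\kappa_*\ge1$, choose instead $\lambda$ with $|\lambda|=\rho_*$ and
$\kappa(\lambda)=\kappa_*$. Applying~\eqref{eq:ray} at a point where $f(t)\ne0$ gives
$\|E_\lambda\|_{L,1}\gg\rho_*^LL^{\kappa_*-1}$. This proves~(3).
\end{proof}

\section{Logarithmic Factors: Proofs of Theorem~\ref{thm:automatic} and
Proposition~\ref{prop:real}}\label{sec:proof-automatic}

\begin{proof}[Proof of Theorem~\ref{thm:automatic}]
Choose a representation whose components are the finitely many sequences
$n\mapsto x(q^jn+i)$ with $0\le i<q^j$. Then $v$ takes finitely many values, and so do
all $x_\lambda$ and $x_{\lambda k}$. Hence all their growth rates are $0$ or~$1$.

Let $\rho_*=1$. For wild $\lambda$, the sequence $\Delta E_\lambda$ is bounded
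by~\eqref{eq:DeltaE}. If $|\lambda|<1$, then $E_\lambda$ is bounded by
Lemma~\ref{lem:recursion}. We know that $\|E\|_{L,c}\gg1$ and
$\|E_\lambda\|_L\ll\|E\|_{L,d}$. So it remains to show
$\|E_\lambda\|_{L,1}\asymp L^{b_\lambda}$ for wild $\lambda$ with $|\lambda|=1$.

Write $\kappa=\kappa(\lambda)$ and $Z_i=(S-\lambda)^iE_\lambda$.
By~\eqref{eq:Elambda},
\[
Z_{\kappa-1}(N)=(\lambda\log q)^{\kappa-1}N^{\log_q\lambda}
\Phi_{\lambda,\kappa-1}(\log_qN).
\]
If this is bounded, then Lemma~\ref{lem:recursion} and~\eqref{eq:ray} give the order
$L^{\kappa-1}$. So assume that it is unbounded. Lemma~\ref{lem:recursion} gives
$\|E_\lambda\|_L\ll L^\kappa$, and we need the matching lower bound.

\step{A Graph of Isometries}
As $\rho_{\lambda\kappa}=0$, the sequence $X_{\lambda\kappa}$ is eventually equal to a
constant $\eta$. Then $(S-1)X_{\lambda\kappa}$ is annihilated by a power of $S$ and by
a power of $S-\lambda$, so it is zero. Thus $X_{\lambda\kappa}(N)=\eta$ for all
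$N\ge1$. It follows that $\eta=0$ unless $\lambda=1$, and that
$X_{\lambda,\kappa+1}=0$. Put
\[
T(N)=X_{\lambda,\kappa-1}(N)-\eta\floor{\log_qN}\log q.
\]
By~\eqref{eq:Phi}, we have $Z_{\kappa-1}=(\lambda\log q)^{\kappa-1}T+O(1)$.
Moreover,
\[
T(qn+r)=\lambda T(n)+uP_\lambda D_\lambda^{\kappa-1}B_rv(n),\qquad
B_r=\sum_{0\le i<r}A_i.
\]
Consider the finite graph whose vertices are the values $v(n)$ with $n\ge1$. For each
digit $r$, it has an edge from $\xi$ to $A_r\xi$, labelled with the isometry
$z\mapsto\lambda z+uP_\lambda D_\lambda^{\kappa-1}B_r\xi$ of $\C$. Appending digits to
$n$ corresponds to a walk, and $T$ is transformed by the composition of the labels.

Suppose that at each vertex, the isometries of all closed walks have a common fixed
point. Then each closed walk increases $|z|$ by at most a constant. By repeatedly
passing to the last visit of the current vertex, we split any walk into boundedly
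many closed walks and single edges. So $T$ would be bounded, contrary to our
assumption. Hence there is a vertex $\xi$ without such a common fixed point.

\step{A Walk with Linear Growth}
We construct integers $n_j$ with $1\le n_0<q$ and $\floor{n_{j+1}/q}=n_j$ such that
\begin{equation}\label{eq:linear}
\lambda^{-j}T(n_j)\sim\tau j\qquad\text{for some }\tau\ne0.
\end{equation}
First we walk to $\xi$. If a closed walk at $\xi$ is a non-trivial translation, we
repeat it forever, and \eqref{eq:linear} holds.

Otherwise, two closed walks at $\xi$ are non-trivial rotations with different centres.
Their concatenations in the two possible orders have the same length $h$. They act as
$z\mapsto\mu z+\tau_1$ and $z\mapsto\mu z+\tau_2$, with $\mu=\lambda^h$ and
$\tau_1\ne\tau_2$. Here $\mu\ne1$, since there is no non-trivial translation. In round
$i$, we take the second concatenation if $\Re\mu^i>0$ and the first one otherwise.
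The value $z_n$ of $T$ after $n$ rounds satisfies
\[
\mu^{-n}z_n=z_0+\tau_1\sum_{1\le i\le n}\mu^{-i}
+(\tau_2-\tau_1)\sum_{\substack{1\le i\le n\\\Re\mu^i>0}}\mu^{-i}.
\]
The first sum is bounded. The powers of $\mu$ are periodic or equidistributed on the
circle, so the second sum divided by $n$ has a limit with positive real part. This
proves~\eqref{eq:linear}.

\step{Summation along the Walk}
By~\eqref{eq:digit}, we have
$Z_i(n_{j+1})=\lambda Z_i(n_j)+Z_{i+1}(n_j)+O(1)$. Starting from~\eqref{eq:linear},
downward induction on $i$ shows that $\lambda^{-j}Z_i(n_j)$ is asymptotic to a
non-zero multiple of $j^{\kappa-i}$. For $i=0$, this gives
$\|E_\lambda\|_L\gg L^\kappa$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:real}]
By \cite[Theorem~3.1]{CS}, there are two real square matrices $M_0$ and $M_1$ such
that the largest norm of a product of length $L$ is $\asymp L^b$. Let $d'$ be their
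size, and choose $h$ with $2^h>d'^2$. For $n=2^L+a$ with $0\le a<2^L$, let the values
$X(2^hn+i)$ with $1\le i\le d'^2$ be the entries of $M(a,L)$. Let all other values of
$X$ be $0$. Then $X$ is $2$-regular, and it is the summatory function of its regular
sequence of differences~\cite{AS}. As $S^hX=0$, we have $E=X_0=X$, and
$\|X\|_L\asymp L^b$.
\end{proof}

\section{Iterated Sums: Proof of Corollary~\ref{cor:iterated}}
\label{sec:proof-iterated}

\begin{proof}
We apply Theorem~\ref{thm:error} to $\Sigma^{k-1}x$. Let $Z$ be the component of
$\Sigma^kx$ for a wild eigenvalue $\lambda$, with $(S-\lambda)^mZ=0$. It suffices to
show that $\rho(\Delta Z)\le\rho(x)$.

We have the operator identity
\[
\Delta^jS^i=S^i\bigl((1+\Delta)^{q^i}-1\bigr)^j
=q^{ij}S^i\Delta^j+S^i\pi_{ij}(\Delta)\Delta^{j+1}
\]
with polynomials $\pi_{ij}$. Neither $S$ nor $\Delta$ increases growth rates. Since
$Z$ arises from $\Sigma^kx$ by applying a polynomial in $S$, we get
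$\rho(\Delta^kZ)\le\rho(x)$.

Applying the identity to $\Delta^j(S-\lambda)^mZ=0$ shows that
$(q^jS-\lambda)^m\Delta^jZ$ has growth rate at most $\rho(\Delta^{j+1}Z)$.
Lemma~\ref{lem:recursion} with $\mu=\lambda/q^j$ now gives
\[
\rho(\Delta^jZ)\le\max\{|\lambda|/q^j,\ \rho(\Delta^{j+1}Z)\}.
\]
Hence $\rho(\Delta Z)\le\max\{|\lambda|/q,\rho(x)\}$. Since $\lambda$ is wild, we have
$\rho(\Delta Z)\ge|\lambda|$, and so $\rho(\Delta Z)\le\rho(x)$.
\end{proof}

\section{Real Arguments: Proof of Theorem~\ref{thm:Lp}}\label{sec:proof-Lp}

\begin{proof}
Let $w$ be the vector formed by a basis of $W$, so that \eqref{eq:products} holds. If
$t$ is uniformly distributed on $[1,q)$, then its digits $t_1,t_2,\dots$ after the
point are independent and uniform, and
\[
w(\floor{q^Lt})=M_{t_L}\cdots M_{t_1}w(\floor t).
\]
We use the theorem of Furstenberg and Kesten~\cite{FK}, which states that
$\|M_{t_L}\cdots M_{t_1}\|^{1/L}\to R_0$ almost surely.

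\step{A Perturbed Recurrence}
Let $\chi(z)=\sum_j\chi_jz^j$ be the minimal polynomial of $C$, and let $n=\floor t$.
Then $\sum_j\chi_jX(q^j(n+1))=0$. The difference $X(q^j(n+1))-Y(q^jt)$ is a sum of
terms $x(q^jn+i)$ with $0<i<q^j$. Therefore
\begin{equation}\label{eq:perturbed}
\Bigl|\sum_j\chi_jY(q^jt)\Bigr|\ll\|w(\floor t)\|.
\end{equation}

For $p>0$, consider the sequence $Y_L=Y(q^L\,\cdot\,)$ in $L^p[1,q)$. For $p=0$,
consider the sequence $Y_L=Y(q^Lt)$ in $\C$, for a fixed $t$. Call a sequence $(z_L)$
\emph{small} if $\limsup\|z_L\|^{1/L}\le R_p$, and let $\mathsf s$ be the shift in
$L$. By~\eqref{eq:perturbed}, the sequence $\chi(\mathsf s)Y$ is small; for $p=0$,
this holds for almost all $t$.

\step{Solving the Recurrence}
Let $z$ be small. If $|\lambda|\le R_p$, then every solution $e$ of
$(\mathsf s-\lambda)e=z$ is small. If $|\lambda|>R_p$, then
\[
e_L=-\sum_{j\ge0}\lambda^{-j-1}z_{L+j}
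\]
is a small solution. Both facts follow by summing geometric series; for $0<p<1$, one
uses that $\|\cdot\|^p$ is subadditive.

Write $\chi=\chi_+\chi_-$, where $\chi_+$ collects the roots of modulus greater than
$R_p$. By the first fact, $\chi_+(\mathsf s)Y$ is small. By the second, it equals
$\chi_+(\mathsf s)e$ for a small $e$. Hence
\[
Y_L-e_L=\sum_{|\lambda|>R_p}\lambda^L\sum_{0\le k<m(\lambda)}L^kf_{\lambda k}
\]
with $f_{\lambda k}\in L^p[1,q)$. For $p=0$, the $f_{\lambda k}$ are given by
convergent series and are therefore measurable in $t$. Substituting
$L=\log_q(q^Lt)-\log_qt$ proves~(1). Part~(3) follows from~(1) and
Lemma~\ref{lem:mellin}.

\step{Optimality}
Call a function $f$ \emph{negligible} if $R^{-L}f(q^L\,\cdot\,)\to0$ in $L^p[1,q)$, or
in measure if $p=0$. Call a sequence $z$ negligible if $z(\floor t)$ is. Negligible
functions are preserved by linear combinations and by $t\mapsto q^{\pm1}t$. Negligible
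sequences are preserved by bounded factors and by the substitutions $n\mapsto n-1$,
$n\mapsto qn+r$ and $n\mapsto\floor{n/q}$. Indeed, each substitution is at most
$q$-to-one and changes the number of digits by at most one.

Suppose that $Y-H$ is negligible. The shape of $H$ implies that
$\sum_{0\le j\le h}\psi_jH(t/q^j)=0$ for suitable constants $\psi_j$ with $\psi_0=1$.
So $\sum_j\psi_jY(t/q^j)$ is negligible. This function depends only on $n=\floor t$.
Its backward difference
\[
z(n)=x(n)+\sum_{1\le j\le h}\psi_j\,[q^j\mid n]\,x(n/q^j)
\]
is therefore a negligible sequence.

Let $\nu(n)$ be the largest $\nu$ with $q^\nu\mid n$, and put
$x^{[\nu]}(n)=[\nu(n)=\nu]\,x(n)$. Then
\[
x^{[\nu]}(n)=[\nu(n)=\nu]\,z(n)
-\sum_{1\le j\le\min\{\nu,h\}}\psi_j\,[q^j\mid n]\,x^{[\nu-j]}(n/q^j).
\]
By induction on $\nu$, every $x^{[\nu]}$ is negligible. For $0<i<q^j$, we have
$x(q^jn+i)=x^{[\nu(i)]}(q^jn+i)$. So all elements of $W$ are negligible.

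The second part of~\eqref{eq:products} now shows that $R^{-L}\|\Pi_L\|\to0$ in $L^p$,
or in probability if $p=0$. For $p>0$, this gives $R_p\le R$ by definition. For
$p=0$, it gives $R_0\le R$ by the theorem of Furstenberg and Kesten. This proves~(2).
\end{proof}

\end{document}
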